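# Sharp pointwise bounds for the Orr–Sommerfeld Green function through the critical layer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grenier and Nguyen estimated the Green function of the Orr–Sommerfeld equation on the half line when the wavenumber $\alpha$, the phase speed $c$ and $\operatorname{Im}c$ are all of order $\nu^{1/4}$, and the profile is analytic near the wall. We prove pointwise bounds for all $C\nu\le\alpha\le M$ and all bounded $c$ away from thresholds, including real and weakly damped $c$. The profile need only be $C^{2,\gamma}$ and need not be monotone. For long waves we compute the leading term and show that the bound is attained. In the original regime, the remainder for a source in the critical layer drops from $O(\nu^{-1/4})$ to $O(1)$.

## 1. Introduction

Let $U$ be a shear profile on $z\ge0$. For $\nu,\alpha>0$ and $c\in\mathbb C$, put
$$\delta=(\nu/\alpha)^{1/3},\qquad \Delta=\partial_z^2-\alpha^2,\qquad \mathrm{Orr}\,\phi=i\delta^3\Delta^2\phi+(U-c)\Delta\phi-U''\phi .$$
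The Green function solves $\mathrm{Orr}\,G(x,\cdot)=\boldsymbol\delta_x$, with $G=\partial_zG=0$ at $z=0$ and $G\to0$ as $z\to\infty$.

### 1.1 Previous results

* Grenier and Nguyen [GN1, Theorem 1.1] treat positive, exponentially convergent profiles that are holomorphic near $0$. They take $\alpha$, $c$ and $|\operatorname{Im}c|$ of order $\nu^{1/4}$, away from eigenvalues. They write $G$ as $\nu^{-1/4}P(x)\phi_{s,-}(z)$ plus a remainder of size $1/|U(x)-c|$. The function $P$ is not identified, and in the critical layer the remainder bound is itself of order $\nu^{-1/4}$.
* Their earlier preprint [GN2] states bounds for analytic, strictly monotone profiles and a wide range of $\alpha$. It assumes $\delta^{3/8}|\log\operatorname{Im}c|\ll1$, which excludes real $c$. For small $\alpha$ its slow terms carry a factor $1+O(\alpha)/|U-c|$, which anticipates our weight $p$ below.
* The most complete long-wave result I know is that of Bian and Grenier [BG, Theorem 9.1], for analytic concave profiles. It covers the unstable band $\nu^{1/4}\lesssim\alpha\lesssim\nu^{1/6}$ and exhibits the Tollmien–Schlichting pole $c_{TS}$. At $\alpha\sim\nu^{1/4}$ their slow interior coefficients are $O(\nu^{-1/4})$, and their slow boundary coefficient is $O(\nu^{-1/4}|c-c_{TS}|^{-1})$.
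* Unstable modes were constructed in [GGN]. Recent work gives neutral modes for non-analytic profiles with four derivatives [CWZ], neutral curves for Poiseuille flow [LWZ], and wall eigenvalues in a channel [AH2]. These papers concern eigenvalues and norm estimates rather than pointwise bounds on $G$.

### 1.2 Results

Throughout, $U\in C^2([0,\infty))$ is real and bounded, $U''$ is locally Hölder continuous on $[0,\infty)$, and
$$U(0)=0,\qquad U'(0)=1,\qquad |U''(z)|\le C(1+z)^{-4}.$$
Any $U'(0)>0$ reduces to this case on dividing the equation by $U'(0)$. It follows that $U'=O((1+z)^{-3})$ and that $U$ has a limit $U_+$. The set of *thresholds* is $\Sigma=\{U_+\}\cup\{U(z):U'(z)=0\}$.

Fix any $M\ge2$. The parameters are *admissible* if
$$0<\alpha\le M,\qquad |c|\le M,\qquad \operatorname{dist}(c,\Sigma)\ge1/M,\qquad \operatorname{Im}c\ge-M\delta,\qquad \delta\le\delta_0 .$$
The constants $\delta_0,\theta>0$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $U$ and $M$ unless stated otherwise. Define
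$$\rho=|U-c|+\delta,\qquad m=(\rho/\delta^3)^{1/2},\qquad \ell=1/m(0),\qquad \lambda=\log(2+1/\rho),\qquad \tau=\alpha+|c|+\delta,$$
$$\hat x=\min(x,1),\qquad p(x)=\frac{\hat x+\ell}{\rho(x)},\qquad h(z)=1+\min(z,1/\alpha),\qquad \mathcal E(x,z)=e^{-\theta|\int_x^zm|}.$$
Let
$$w(z)=n^{-1}\operatorname{Ai}\big(e^{i\pi/6}(z-c)/\delta\big),\qquad I_0=\int_0^\infty w\,dz,\qquad I_1=\int_0^\infty zw\,dz,$$
where $n>0$ is chosen so that $\ell|w(0)|+\ell^2|w'(0)|=1$. We will see that $|I_0|\lesssim1$ and $|I_1|\lesssim\ell$, and that $|I_0|\asymp1$ if $\operatorname{Im}c\ge0$.

**Theorem 1 (uniform bounds).** *For admissible parameters, the solutions of $\mathrm{Orr}\,\phi=0$ that tend to $0$ at infinity have a basis $\phi_s,\phi_f$ with*
$$\big|\partial_z^j\big(\phi_s-(U-c)e^{-\alpha z}\big)\big|\lesssim(\alpha+\delta)\lambda^je^{-\alpha z}\ \ (j=0,1),\qquad |\Delta\phi_s|\lesssim\frac{1+\alpha/\rho}{(1+z)^4}e^{-\alpha z},\tag{1}$$
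$$|\partial_z^j\phi_f|+\delta^{-1}\Big|\partial_z^j\Big(\phi_f-\int_z^\infty(y-z)w(y)\,dy\Big)\Big|\lesssim\ell^{1-j}\mathcal E(0,z)\quad(j=0,1,2).\tag{2}$$
*There is also a solution of $\mathrm{Orr}\,\Gamma(x,\cdot)=\boldsymbol\delta_x$ with*
$$\begin{gathered}|\Gamma|\lesssim p(x)h(x\wedge z)e^{-\alpha|x-z|},\qquad|\partial_z\Gamma|\lesssim\Big(\frac1{\rho(x)}+p(x)\lambda(z)\Big)e^{-\alpha|x-z|},\\ |\Delta\Gamma|\lesssim\frac{m(x)}{\rho(x)}\mathcal E(x,z)+\frac{p(x)e^{-\alpha|x-z|}}{(1+z)^3\rho(z)}.\end{gathered}\tag{3}$$
*Put $D=\phi_s'(0)\phi_f(0)-\phi_s(0)\phi_f'(0)$. Then $nD$ is holomorphic in $c$ and vanishes exactly at the eigenvalues. If $D\ne0$, then*
$$G(x,z)=\Gamma(x,z)+\frac{P_s(x)\phi_s(z)+P_f(x)\phi_f(z)}D,\tag{4}$$
*where $|P_s|\lesssim p\,e^{-\alpha x}$ and $|P_f|\lesssim\big(\tau/\rho+(1+\alpha\lambda(0))p\big)e^{-\alpha x}$. In particular,*
$$|G(x,z)|\lesssim p(x)\Big[h(x\wedge z)e^{-\alpha|x-z|}+\frac{\rho(z)+\alpha}{|D|}e^{-\alpha(x+z)}\Big].\tag{5}$$

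For long waves we add the positivity assumption of [GN1]:

**(P)** $U>0$ on $(0,\infty)$, $U_+>0$, and $M$ is large enough that $\operatorname{dist}(0,\Sigma)\ge2/M$.

The leading terms are built from Airy functions:
$$K_0(x,y)=\frac{2\pi i}{\delta^2}\operatorname{Ai}\Big(e^{i\pi/6}\frac{(x\vee y)-c}\delta\Big)\operatorname{Ai}\Big(e^{5i\pi/6}\frac{(x\wedge y)-c}\delta\Big),$$
$$\Pi(x)=\int_0^\infty K_0(x,y)(I_0y-I_1)\,dy,\qquad D_0=(\alpha U_+^2-c)I_0+I_1 .$$
The equation $D_0=0$ is the classical Tollmien–Lin dispersion relation [DR].

**Theorem 2 (leading term and sharpness).** *Assume (P). There is $\eta>0$ such that, for admissible parameters with $\tau\le\eta$, and with $\beta=\tau\log(1/\tau)$,*
$$D=D_0+O(\tau\beta),\qquad P_s(x)=-e^{-\alpha x}\big(\Pi(U(x))+O(\beta p(x))\big).\tag{6}$$
*If also $D\ne0$, $\Lambda\ge2$, $\min(\hat x,\rho(x))\ge\Lambda\delta$ and $1\le z\le2$, then*
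$$G(x,z)=-\frac{U(z)e^{-\alpha x}}D\Big[\frac{I_0U(x)}{U(x)-c}+O\big((\beta+\Lambda^{-1})p(x)\big)\Big].\tag{7}$$

In (7) we have $|U/(U-c)|\asymp p$. So for $\operatorname{Im}c\ge0$ the bound (5) is attained at every source point outside $O(\delta)$-neighbourhoods of the wall and of the critical layer.

**Corollary (the regime of [GN1]).** *Assume (P), $\alpha\asymp\nu^{1/4}$, $|c|\lesssim\nu^{1/4}$ and $|D_0|\gtrsim\nu^{1/4}$, with no condition on $\operatorname{Im}c$. For small $\nu$, with constants depending on those in these hypotheses,*
$$\Big|G-\frac{P_s(x)\phi_s(z)}D\Big|\lesssim h(x\wedge z)e^{-\alpha|x-z|},$$
$$\Big|G+\frac{\Pi(U(x))\,U(z)}{D_0}e^{-\alpha(x+z)}\Big|\lesssim\Big(h(x\wedge z)+\log\frac1\nu\Big)e^{-\alpha|x-z|}.$$

The condition on $D_0$ is the non-resonance condition of [GN1] in our normalisation. The next theorem controls the denominator in other ranges. Put $c'=c+i(M+1)\delta$. Let $\phi_R\sim(U_+-c')e^{-\alpha z}$ be the decaying solution of Rayleigh's equation $(U-c')\Delta\phi=U''\phi$.

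**Theorem 3 (the denominator).** *The following hold for admissible parameters.*

*(a) $D=I_0\phi_R(0)+o(1)$ uniformly as $\delta\to0$.*

*(b) Suppose $U''<0$ everywhere, and fix $\eta'>0$. If $\operatorname{Im}c\ge0$, $\tau\ge\eta'$ and $\delta$ is small, then $|D|\asymp1$. Here the constants also depend on $\eta'$.*

*(c) Assume (P). There are $C_*,\eta>0$ such that, for $\operatorname{Im}c\ge0$ and $\tau\le\eta$:*

* *if $\alpha\le\nu^{1/4}/C_*$, then $|D|\asymp\tau$;*
* *if $C_*\nu^{1/4}\le\alpha\le\nu^{3/20}$, then $|D|\asymp|c-c_{TS}|$, where $c_{TS}=\alpha U_+^2+O(\delta)$ is a simple zero of $nD$.*

The last range extends past the upper neutral branch $\alpha\sim\nu^{1/6}$.

### 1.3 What is new

1. One estimate covers $\nu/\delta_0^3\le\alpha\le M$, with no scaling relation between $\alpha$, $|c|$ and $\nu$. It holds on the real axis and any fixed number of critical-layer widths below it.
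2. Analyticity, monotonicity, concavity and exponential convergence are all removed from Theorem 1. Several critical layers are allowed.
3. The source weight $1/\rho(x)$ of [GN1, BG] is multiplied by $\hat x+\ell$. In the original regime this gains $\nu^{1/4}$ in the critical layer. The new weight is sharp in the sense of (7).
4. The function $P$ of [GN1] is computed explicitly.

Thresholds and unbounded $\alpha$ are not treated. Section 6.3 shows that the factor $h$ and the term $P_f\phi_f$, both absent from the statement in [GN1], are necessary.

The method is to replace $1/(U-c)$ in Rayleigh's equation by $(i\delta^3\Delta+U-c)^{-1}1$. The Orr–Sommerfeld equation is an $O(\delta\log(1/\delta))$ perturbation of the resulting second-order equation, even in the critical layer. No Langer transformation or Rayleigh–Airy iteration is needed.

Some ingredients are borrowed. The multipliers in Lemma 1 are standard (see [CLWZ, AH1]), and the exponential weights are Agmon's. Pointwise bounds for generalised Airy kernels appear in [J, BCJ]. Quasi-derivatives are used as in [SS]. A different regularisation of Rayleigh's equation, by shifting $c$, is used in [CWZ].

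## 2. The Airy kernel

For $z<0$ set $U(z)=z$ and $h(z)=1$. This defines $\rho$ and $m$ on $\mathbb R$. Write
$$L=\log(1/\delta),\qquad\sigma=\rho(0),\qquad\kappa=\frac1{m\rho}=\Big(\frac\delta\rho\Big)^{3/2},\qquad d(x,y)=\Big|\int_x^ym\Big| .$$
Note that $1/m\le\delta$ and $\lambda\lesssim L$.

**Critical layers.** The set $Z=\{z\ge0:|U(z)-c|<1/(2M)\}$ lies in a fixed compact set on which $|U'|\gtrsim1$. Between two components of $Z$ the derivative $U'$ must vanish. So the components are $\gtrsim1$ apart, and their number is bounded. On each of them $\rho(z)\gtrsim\delta+|z-z_j|$ for some $z_j$, while $\rho\gtrsim1$ on $[0,\infty)\setminus Z$. Hence
$$\int_0^\infty\frac{\rho^{-q}\,dz}{(1+z)^2}\lesssim\delta^{1-q}\ \ (q>1),\qquad\int_0^y\rho^{-1/2}\,dz\lesssim y^{1/2}+y.\tag{8}$$
In particular $\lambda$ is uniformly bounded in $L^2_{loc}$.

**Slow variation.** The derivative of $(\rho/\delta)^{3/2}$ is $O(m)$. So, with $d=d(x,y)$,
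$$\rho(y)/\rho(x)\lesssim(1+d)^{2/3},\qquad m(x)|x-y|\lesssim(1+d)^{4/3},\qquad|x-y|\le\delta d.\tag{9}$$
Call $W(y)$ a *weight* if it is a product of bounded powers of $\rho(y)$, $1+|y|$, $h(y)$, $h(y\wedge z)$ and $e^{|y-y_0|}$. By (9), in the presence of a factor $\mathcal E(x,y)$, a weight evaluated anywhere between $x$ and $y$ may be replaced by its value at $x$, at the cost of decreasing $\theta$. We do this finitely many times without comment. Considering $x\le\delta$ and $x>\delta$ separately, we also get $\hat x+1/m(x)\asymp\hat x+\ell$ for $x\ge0$.

On $\mathbb R$ let
$$\mathcal A=i\delta^3\partial^2+U-\tilde c,\qquad\tilde c=c+i\delta^3\alpha^2,$$
so that $\mathrm{Orr}=\mathcal A\Delta-U''$. Let $\mathcal A_0=i\delta^3\partial^2+z-c$. Let $\rho_0,m_0,d_0$ be the functions $\rho,m,d$ for the profile $U\equiv z$.

**Lemma 1.** *The operator $\mathcal A$ has a symmetric fundamental solution $K$ such that, for $j\ge0$ and any weight $W$,*
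$$|K(x,y)|\lesssim\frac{m(x)}{\rho(x)}\mathcal E(x,y),\qquad\int_{\mathbb R}|K(x,y)||x-y|^jW(y)\,dy\lesssim\frac{W(x)}{\rho(x)m(x)^j}.\tag{10}$$
*If $u\in W^{2,\infty}_{loc}$ and $u,u',u''$ grow at most polynomially, then $K\mathcal Au=u$. The same holds for $\mathcal A_0$, with kernel $K_0$ and with $\rho_0,m_0,d_0$.*

*Proof.* Let $X$ be the space with norm $\|u\|^2=\int\delta^3|u'|^2+\rho|u|^2$, and let $\|\cdot\|_*$ be the dual norm. The operator $\mathcal A:X\to X^*$ is given by the symmetric bilinear form $\int-i\delta^3u'v'+(U-\tilde c)uv$.

Take $v=\bar u$ and the imaginary part. Since $\operatorname{Im}c\ge-M\delta$,
$$\int\delta^3|u'|^2+|\operatorname{Im}c||u|^2\lesssim\|\mathcal Au\|_*\|u\|+\delta\int|u|^2 .$$
Next take $v=\chi\bar u$ and the real part, where $\chi=t/(t^2+\delta^2)^{1/2}$ and $t=U-\operatorname{Re}c$. We have $\chi t\ge|t|-\delta$ and $|\chi'|\lesssim1/\delta$. Combining the two estimates gives
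$$\|u\|^2\lesssim\|\mathcal Au\|_*\|u\|+\delta\int|u|^2.\tag{11}$$

We claim that $\|u\|\lesssim\|\mathcal Au\|_*$ for small $\delta$. If not, there is a sequence of admissible parameters and functions with $\delta\to0$, $\|u\|=1$ and $\|\mathcal Au\|_*\to0$. By (11), $\delta\int|u|^2\gtrsim1$. The region $\rho>\Lambda\delta$ contributes at most $1/\Lambda$ to this integral. Its complement is covered by boundedly many intervals of length $O(\Lambda\delta)$.

Fix $\Lambda$ large. There are then points $z_\delta$ with $\rho(z_\delta)\le\Lambda\delta$ such that $\delta u(z_\delta+\delta y)$ is bounded in $H^1(\mathbb R)$ and has $L^2$ norm bounded below on a fixed interval. A subsequence converges weakly to some $v\ne0$ satisfying
$$iv''+(ay-s)v=0,\qquad a\in\mathbb R\setminus\{0\},\quad s\in\mathbb C.\tag{12}$$
The Fourier transform of a tempered solution of (12) is a multiple of $\exp((\xi^3/3-is\xi)/a)$, and must therefore vanish. This contradiction proves the claim. By symmetry of the form, $\mathcal A$ is an isomorphism.

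If $g$ is real and bounded with $|g'|\le m$, then $e^{\theta g}\mathcal Ae^{-\theta g}-\mathcal A$ has norm $O(\theta)$ from $X$ to $X^*$. So $\|e^{\theta g}u\|\lesssim\|e^{\theta g}\mathcal Au\|_*$ for small $\theta$. Sobolev's inequality on an interval of length $1/m(x)$ gives $|u(x)|^2\lesssim(m/\rho)(x)\|u\|^2$.

Apply these two facts to $K(x,\cdot)=\mathcal A^{-1}\boldsymbol\delta_x$, with $g=\min(d(x,\cdot),R)$, and let $R\to\infty$. This gives
$$|K(x,y)|\lesssim(m/\rho)(x)^{1/2}(m/\rho)(y)^{1/2}\mathcal E(x,y).$$
Now (10) follows from (9) and $\int m(y)\mathcal E(x,y)\,dy=2/\theta$. The identity $K\mathcal Au=u$ follows by cutting off $u$.

The same proof applies to $\mathcal A_0$. The formula for $K_0$ follows from the Wronskian $W\{\operatorname{Ai}(\zeta),\operatorname{Ai}(e^{2\pi i/3}\zeta)\}=e^{-i\pi/6}/(2\pi)$. ∎

Functions on $[0,\infty)$ are extended by zero before $K$ is applied.

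**Lemma 2.** *Let $k(x)=\int_{\mathbb R}K(x,y)\,dy$, $k_1(x)=\int_{\mathbb R}(y-x)K(x,y)\,dy$ and $r=1-(U-c)k$. On $[0,\infty)$,*
$$|k|\lesssim1/\rho,\qquad|k_1|+|r|\lesssim\kappa^2 .$$

*Proof.* By (10), $|k|\lesssim1/\rho$ and $|k_1|\lesssim\kappa$. Apply $K\mathcal Au=u$ to $u(y)=y-x$ and evaluate at $x$:
$$\int K(x,y)(U(y)-\tilde c)(y-x)\,dy=0.$$
Hence $|(U-\tilde c)k_1|\lesssim1/(\rho m^2)=\rho\kappa^2$. This bounds $k_1$ where $\rho\ge4\delta$. Elsewhere $\kappa\asymp\kappa^2$.

Now take $u=1$ and expand $U$ at $x$. This gives $(U-\tilde c)k=1-U'k_1+O(\rho\kappa^2)$. Since $\rho\lesssim1$ on $[0,\infty)$ and $|\tilde c-c|\lesssim\delta^3$, the bound on $r$ follows. ∎

## 3. The fast solution

**Lemma 3.** *For $z\ge0$ we have $|w(z)|\lesssim\ell^{-1}\mathcal E(0,z)$. Hence $|I_0|\lesssim1$ and $|I_1|\lesssim\ell$. There is $C_0$ such that, if $\operatorname{Im}c\ge0$ or $|c|\ge C_0\delta$, then $|I_0|\asymp1$ and $\delta^3|w'(0)|\asymp\sigma$.*

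*Proof.* We have $\mathcal A_0w=0$, so $\ell^2|w''|\le|w|$ on $[0,\ell]$. By the normalisation, $\max_{[0,\ell]}|w|\asymp1/\ell$ and $|w'|\lesssim\ell^{-2}$ there.

Let $\chi$ be a cutoff at scale $\ell$, equal to $0$ for $z\le0$ and to $1$ for $z\ge\ell$. Then $\mathcal A_0(\chi w)$ is $O(\sigma/\ell)$ and is supported in $[0,\ell]$. Lemma 1 gives $|w|\lesssim\ell^{-1}e^{-\theta d_0(0,z)}$.

On $[0,z]$ we have $\rho\lesssim\sigma+z$. On at least half of this interval $|y-c|\ge z/4$, and there $\rho_0\gtrsim\sigma+z$. Thus $d(0,z)\lesssim d_0(0,z)$, which proves the first claim.

Put $\xi=-e^{i\pi/6}c/\delta$. In the two stated cases $|\arg\xi|\le11\pi/12$. In that sector $\operatorname{Ai}'$ has no zeros and $\operatorname{Ai}'/\operatorname{Ai}\sim-\xi^{1/2}$. Therefore $\ell|w'(0)|\gtrsim|w(0)|$, and so $\delta^3|w'(0)|\asymp\delta^3\ell^{-2}=\sigma$.

Integrating $\mathcal A_0w=0$ gives
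$$I_1-cI_0=i\delta^3w'(0).\tag{13}$$
So $|I_0|\gtrsim1$ if $|c|\ge C_0\delta$ with $C_0$ large. Finally, $I_0$ is a continuous nonvanishing function of $\xi$ times $\int_\xi^\infty\operatorname{Ai}$. By Wasow's theorem ([W]; see [AH1, Proposition A.3]), all zeros of this integral satisfy $|\arg(-\xi)|<\pi/6$. This excludes $\operatorname{Im}c\ge0$, and compactness finishes the proof. ∎

Let $J\omega(z)=\int_z^\infty\alpha^{-1}\sinh(\alpha(y-z))\,\omega(y)\,dy$, so that $\Delta J\omega=\omega$. On $[0,\infty)$ we solve
$$\omega=w+K\big[\mathbf 1_{(0,\infty)}(U''J\omega-\mathcal Aw)\big].\tag{14}$$
Use the norm $\sup e^{\theta'd(0,z)}|\omega(z)|$, with $\theta'$ fixed and smaller than the rates in Lemmas 1 and 3.

By (9) and (10), in this norm $J=O(\delta^2)$ and $K=O(1/\delta)$. Also $\mathcal Aw=(U-z-i\delta^3\alpha^2)w$ has norm $O(\delta^2/\ell)$, because $|U-z|\lesssim z^2\le\delta^2d(0,z)^2$. So (14) is a contraction, and $\omega-w$ has norm $O(\delta/\ell)$.

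Set $\phi_f=J\omega$. Then $\mathrm{Orr}\,\phi_f=0$. Estimate (2) follows from (9), together with $\alpha^{-1}\sinh\alpha t=t+O(t^3e^{\alpha t})$ and $\cosh\alpha t=1+O(t^2e^{\alpha t})$. We also record that
$$\psi_f:=\Delta\phi_f-K(U''\phi_f)=w+O(\delta/\ell)\mathcal E(0,z)\tag{15}$$
is a nonzero decaying solution of $\mathcal A\psi=0$ on $(0,\infty)$.

## 4. A regularised Rayleigh equation

On $[0,\infty)$ put
$$V=kU'',\qquad\mathcal R=\Delta-V,\qquad V_R=U''/(U-c').$$
Since $\operatorname{Im}c'\ge\delta$, we have $|U-c'|\asymp\rho$. By Lemma 2,
$$|V|+|V_R|\lesssim(1+z)^{-4}/\rho,\qquad\big|k-(U-c')^{-1}\big|\lesssim\delta/\rho^2.\tag{16}$$
Fix $z_0\ge1$, depending only on $U$ and $M$, such that $Z\subset[0,z_0-1]$ and $\int_{z_0}^\infty z(|V|+|V_R|)\le1/4$. Let $Q(z)=\int_z^{z_0}V$ and $Q_R(z)=\int_z^{z_0}V_R$.

**Lemma 4.** *On $[0,z_0]$ we have $|Q-Q_R|\lesssim1$ and $|Q|+|Q_R|\lesssim\lambda$.*

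*Proof.* The first bound follows from (16) and (8). The complement of $Z$ contributes $O(1)$ to $Q_R$.

On a component of $Z\cap[z,z_0]$, substitute $u=U(y)$. The integral becomes $\int g(u)(u-c')^{-1}du$, where $g=U''/U'$ is uniformly Hölder in $u$. Let $u_0$ be the point of the closed interval of integration nearest to $\operatorname{Re}c$. Then $|u-u_0|\le|u-c'|$, so replacing $g$ by $g(u_0)$ costs $O(1)$. What remains is $g(u_0)\log(u-c')$ evaluated at the endpoints. Each endpoint either corresponds to $z$ or satisfies $|u-c|=1/(2M)$. ∎

**Lemma 5.** *The equation $\mathcal R\phi=0$ has solutions $\phi_\pm$ with $\phi_-\sim(U_+-c)e^{-\alpha z}$, $\phi_+(z_0)=0$ and $\phi_+'\phi_--\phi_+\phi_-'=1$. They satisfy*
$$|\phi_-|\lesssim e^{-\alpha z},\quad|\phi_-'|\lesssim\lambda h^{-1}e^{-\alpha z},\quad|\phi_+|\lesssim he^{\alpha z},\quad|\phi_+'|\lesssim\lambda e^{\alpha z},\tag{17}$$
$$\big|\partial_z^j\big(\phi_--(U-c)e^{-\alpha z}\big)\big|\lesssim(\alpha+\delta)\lambda^je^{-\alpha z}\quad(j=0,1).\tag{18}$$
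*Let $S(z,y)=\phi_+(y)\phi_-(z)-\phi_+(z)\phi_-(y)$. For $0\le z\le y\le z_0$,*
$$|S|\lesssim y-z,\qquad|\partial_zS|\lesssim1+(y-z)\lambda(z),\qquad|\partial_zS+1|\lesssim L(y-z).\tag{19}$$

*Proof.* On $[z_0,\infty)$ write $\phi_-=(U_+-c)e^{-\alpha z}u$, where
$$u(z)=1+\int_z^\infty\frac{1-e^{-2\alpha(y-z)}}{2\alpha}V(y)u(y)\,dy .$$
By contraction, $|u-1|\le1/3$ and $|u'|\lesssim(1+z)^{-3}$. Put $\phi_+=\phi_-\int_{z_0}^z\phi_-^{-2}$. This gives (17) on $[z_0,\infty)$.

On $[0,z_0]$, the pair $Y=(\phi,\phi'+Q\phi)$ satisfies
$$Y_1'=Y_2-QY_1,\qquad Y_2'=(\alpha^2-Q^2)Y_1+QY_2.\tag{20}$$
The coefficients are uniformly bounded in $L^1$ by Lemma 4, so Gronwall's inequality gives (17).

The solution $S(\cdot,y)$ has $Y(y)=(0,-1)$. The first equation of (20) gives $|Y_1|\lesssim y-z$. The second then gives $|Y_2+1|\lesssim\min(1,L(y-z))$. This proves (19).

Finally, let $\phi_a=(U-c)e^{-\alpha z}$. Then $\mathcal R\phi_a=(U''r-2\alpha U')e^{-\alpha z}$, and hence
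$$\phi_-(z)=\phi_a(z)-\int_z^\infty S(z,y)\,\mathcal R\phi_a(y)\,dy .$$
For $y\ge z$, (17) gives $|\partial_z^jS|\lesssim\lambda(z)^j(1+y)e^{\alpha(y-z)}$. By (8), $\int(1+y)(|U''|\kappa^2+\alpha|U'|)\lesssim\delta+\alpha$. This proves (18). ∎

For $z\ge0$, define $H(z,y)=0$ when $y<0$, and otherwise
$$H(z,y)=\begin{cases}S(z,y)\mathbf 1_{z<y},&0\le y\le z_0,\\-\phi_+(z\wedge y)\,\phi_-(z\vee y),&y>z_0.\end{cases}$$
Then $\mathcal RH(\cdot,y)=\boldsymbol\delta_y$ for $y>0$. By (17) and (19), for $y\ge0$,
$$|H|\lesssim\hat y\,h(y\wedge z)e^{-\alpha|y-z|},\qquad|\partial_zH|\lesssim(1+\hat y\lambda(z))e^{-\alpha|y-z|}.\tag{21}$$

We also need the regularity of $H$ in $y\in\mathbb R$. Since $\phi_+(z_0)=0$, the function $H(z,\cdot)$ is continuous. It vanishes for $y\le z\wedge z_0$. Its derivative jumps only at $y=z$, by an amount of modulus $1$, and at $y=z_0$, by $O(e^{-\alpha z})$. The function $\partial_zH(z,\cdot)$ has a single jump, of modulus $1$, at $y=z$. Away from these points, (17) and $\mathcal R_yH=0$ give
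$$L^{-1}|\partial_yH|+L^{-2}|\partial_y\partial_zH|+\rho(y)|\partial_y^2H|\lesssim h(y)e^{-\alpha|y-z|}.\tag{22}$$

## 5. Proof of Theorem 1

Write $H$ also for the integral operator with kernel $H$. For bounded continuous $u$ on $[0,\infty)$, set
$$Tu=H\big[K(U''u)-Vu\big].$$
If $u=u_0+Tu$, then applying $\mathcal R$ gives
$$\Delta u=\mathcal Ru_0+K(U''u),\qquad\text{and hence}\qquad\mathrm{Orr}\,u=\mathcal A\mathcal Ru_0.\tag{23}$$
By Fubini's theorem and the choice $V=kU''$,
$$Tu(z)=\int_0^\infty N(z,x)U''(x)u(x)\,dx,\qquad N(z,x)=\int_{\mathbb R}\big(H(z,y)-H(z,x)\big)K(x,y)\,dy .$$
The difference in the last integrand is what makes $T$ small.

**Lemma 6.** *We have $\|T\|_{L^\infty\to L^\infty}\lesssim\delta L$. Moreover:*

*(i) If $|u(y)|\le h(y)e^{-\alpha|y-x|}$, then $|Tu|\lesssim\delta Le^{-\alpha|z-x|}$ and $|(Tu)'|\lesssim e^{-\alpha|z-x|}$.*

*(ii) If $|u|\le(\rho+\alpha)e^{-\alpha y}$, then $|Tu|\lesssim\delta L(\alpha+\delta)e^{-\alpha z}$ and $|(Tu)'|\lesssim(\alpha+\delta)e^{-\alpha z}$.*

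*Proof.* Let $[x,y]$ denote the segment between $x$ and $y$. Taylor's formula with the two corners of $H(z,\cdot)$, together with (22), gives
$$\begin{aligned}&|H(z,y)-H(z,x)-(y-x)\partial_yH(z,x)|\\&\qquad\lesssim h(x)e^{-\alpha|x-z|}e^{C|x-y|}\Big[|x-y|^2\sup_{[x,y]}\rho^{-1}+|x-y|\big(\mathbf 1_{z\in[x,y]}+\mathbf 1_{z_0\in[x,y]}\big)\Big].\end{aligned}$$
Integrate against $K(x,y)$. Use $|k_1|\lesssim\kappa^2$ for the linear term, and (10) for the rest. If $z\in[x,y]$, then $d(x,y)\ge d(x,z)$, and likewise for $z_0$. We obtain
$$|N(z,x)|\lesssim h(x)e^{-\alpha|x-z|}\Theta_0,\qquad\Theta_0=L\kappa(x)^2+\kappa(x)\big(\mathcal E(x,z)+\mathcal E(x,z_0)\big).\tag{24}$$
For $\partial_zH$, use the mean value theorem and its single jump:
$$|\partial_zN(z,x)|\lesssim h(x)e^{-\alpha|x-z|}\Theta_1,\qquad\Theta_1=L^2\kappa(x)+\mathcal E(x,z)/\rho(x).$$
Put $d\mu=(1+x)^{-2}dx$ on $[0,\infty)$. By (8), (9) and $1/m\le\delta$,
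$$\int\Theta_0\,d\mu\lesssim\delta L,\qquad\int\rho\,\Theta_0\,d\mu\lesssim\delta^2L,$$
$$\int\Theta_1\,d\mu\lesssim\delta L^2+1\lesssim1,\qquad\int\rho\,\Theta_1\,d\mu\lesssim\delta^{3/2}L^2+\delta\lesssim\delta .$$
All the claims follow, since $|U''|h^2\lesssim(1+x)^{-2}$ and the exponentials combine by the triangle inequality. ∎

**The slow solution.** By (18), $|\phi_-|\lesssim(\rho+\alpha)e^{-\alpha z}$. By Lemma 6(ii), the series $\phi_s=\sum_{j\ge0}T^j\phi_-$ converges and obeys the same bound. Moreover,
$$|\phi_s-\phi_-|\lesssim\delta L(\alpha+\delta)e^{-\alpha z},\qquad|\phi_s'-\phi_-'|\lesssim(\alpha+\delta)e^{-\alpha z}.\tag{25}$$
By (23), $\mathrm{Orr}\,\phi_s=0$ and $\Delta\phi_s=K(U''\phi_s)$. With (18) and (10), this proves (1).

**The fundamental solution.** Let $\Gamma_0(x,z)=\int H(z,y)K(x,y)\,dy$. Use (21), (10) and $\hat y\le\hat x+|x-y|$. They show that $\Gamma_0$ satisfies the first two bounds in (3).

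Put $\Gamma=\sum_{j\ge0}T^j\Gamma_0$, with $T$ acting in $z$. By Lemma 6(i),
$$|\Gamma-\Gamma_0|\lesssim\delta Lp(x)e^{-\alpha|x-z|},\qquad|\partial_z(\Gamma-\Gamma_0)|\lesssim p(x)e^{-\alpha|x-z|}.\tag{26}$$
By (23), $\Delta\Gamma=K(x,\cdot)+K(U''\Gamma)$ and $\mathrm{Orr}\,\Gamma=\boldsymbol\delta_x$. With (10), this proves (3).

**The basis property.** The solutions $\phi_s,\phi_f$ are independent by (15). Let $\phi\to0$ solve $\mathrm{Orr}\,\phi=0$. The coefficients of the equation are bounded, so the derivatives of $\phi$ are bounded.

Then $\psi=\Delta\phi-K(U''\phi)$ is a bounded solution of $\mathcal A\psi=0$ on $(0,\infty)$, and its derivative is bounded too. Its Wronskian with $\psi_f$ is constant and tends to $0$, so $\psi=b\psi_f$ for some $b$.

For $u=\phi-b\phi_f$, the function $(1-T)u$ is bounded and is annihilated by $\mathcal R$. It is therefore a multiple of $\phi_-$. Since $1-T$ is injective on bounded functions, $u$ is a multiple of $\phi_s$.

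Thus $c$ is an eigenvalue exactly when $D=0$. The kernel $K$ and the function $nw$ are holomorphic in $c$, and all our series converge locally uniformly in $c$. Hence $nD$ is holomorphic.

**The boundary conditions.** Formula (4) satisfies both conditions at $z=0$ if
$$P_s=\Gamma(x,0)\phi_f'(0)-\partial_z\Gamma(x,0)\phi_f(0),\qquad P_f=\partial_z\Gamma(x,0)\phi_s(0)-\Gamma(x,0)\phi_s'(0).\tag{27}$$
The bounds on $P_s$ and $P_f$ follow from (1)–(3), using $\ell/\rho\le p$, $\ell L\lesssim1$ and $\sigma\lambda(0)\lesssim1$. They give $\ell|P_f|\lesssim\tau pe^{-\alpha x}$. By (9), $\tau\mathcal E(0,z)\lesssim(\rho(z)+\alpha)e^{-\alpha z}$. This proves (5). ∎

## 6. Long waves

Assume (P) and that $\tau$ is small. Then $U(y)\asymp\hat y$ for $y\ge0$, and $\delta L+\sigma\lambda(0)\lesssim\beta$.

### 6.1 Proof of Theorem 2

**Step 1: the denominator.** Let $\phi_b=Ue^{-\alpha z}$. It satisfies $\phi_b(0)=0$, $\phi_b'(0)=1$ and
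$$\mathcal R\phi_b=(U''r-cV-2\alpha U')e^{-\alpha z}.$$
Green's identity with $\phi_-$ gives
$$\phi_-(0)=\int_0^\infty(2\alpha U'+cV-U''r)\,\phi_-e^{-\alpha z}\,dz .$$
By (18), the first term is $\alpha U_+^2+O(\alpha\tau)$. Since $V\phi_-=\Delta\phi_-$, the second is
$$-c\big(\phi_-'(0)+\alpha\phi_-(0)\big)=-c+O(\tau\beta).$$
The third is $O(\delta^2+\alpha\delta)$, by Lemma 2 and (8). With (25) and (1), we get
$$\phi_s(0)=\alpha U_+^2-c+O(\tau\beta),\qquad\phi_s'(0)=1+O(\tau L).$$
By (2), $\phi_f(0)=I_1+O(\delta\ell)$ and $\phi_f'(0)=-I_0+O(\delta)$. Hence $D=D_0+O(\tau\beta)$.

**Step 2: the kernel $H$ at the wall.** We claim that, for $y>0$,
$$H(0,y)=U(y)e^{-\alpha y}(1+O(\beta)),\qquad\partial_zH(0,y)=-e^{-\alpha y}(1+O(L\hat y)).\tag{28}$$
The second formula follows from (19) and (21).

For the first, let $y\le z_0$. The functions $S(0,\cdot)$ and $U$ have the same Cauchy data at $0$. Therefore
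$$U(y)-S(0,y)=\int_0^yS(t,y)\big(U''r-\alpha^2U-cV\big)(t)\,dt .$$
The first two terms contribute $O(y(\delta+\alpha^2))$. In the third, write $V=-Q'$, integrate by parts and use (19):
$$\Big|\int_0^yS(t,y)V(t)\,dt\Big|\lesssim y\lambda(0)+\int_0^y\lambda+y\int_0^y\lambda^2\lesssim y\lambda(0).$$
For the last inequality, note that $\lambda\le\lambda(0)+2(\sigma/\rho)^{1/2}$ and that $\int_0^y(\sigma/\rho)^{1/2}\lesssim y$. The latter bound holds because $\rho\asymp\sigma$ on $[0,y]$ when $y/\sigma$ is small, and by (8) otherwise.

This proves (28) for $y\le z_0$. For $y>z_0$, use $H(0,y)=H(0,z_0)\phi_-(y)/\phi_-(z_0)$ and (18).

**Step 3: the coefficient $P_s$.** Insert (28) into the definition of $\Gamma_0$ and use (26). By (10), replacing $e^{-\alpha y}$ with $e^{-\alpha x}$ stays within the errors shown:
$$\Gamma(x,0)=e^{-\alpha x}\big(K[U\mathbf 1_{y>0}]+O(\beta p)\big),\qquad\partial_z\Gamma(x,0)=-e^{-\alpha x}\big(K[\mathbf 1_{y>0}]+O(Lp)\big).$$
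Let $f(y)=(I_0y-I_1)\mathbf 1_{y>0}$, so that $\Pi=K_0f$. Since $U(y)>0$ exactly when $y>0$, (27) gives
$$P_s(x)=-e^{-\alpha x}\big(K[f\circ U](x)+O(\beta p(x))\big).\tag{29}$$

It remains to compare $K[f\circ U]$ with $\Pi\circ U$. From $|f|\lesssim\rho_0+\sigma$ we get $|\Pi|\lesssim\sigma/\delta$ on $\mathbb R$. Also,
$$\Pi-I_0=K_0\big[(I_0c-I_1)\mathbf 1_{y>0}-I_0(y-c)\mathbf 1_{y<0}\big].$$
So (9) and (10) give $|\Pi-I_0|\lesssim\sigma/\rho_0$ on $[0,\infty)$. The equation $\mathcal A_0\Pi=f$ then gives $\delta^3|\Pi''|\lesssim\sigma$ there. Interpolation on intervals of length $1/m_0$ gives $\delta^3|\Pi'|\lesssim\sigma/m_0$ there.

Since $m_0\circ U=m$, it follows that
$$\begin{aligned}\mathcal A(\Pi\circ U)-f\circ U&=i\delta^3\big[(U'^2-1)\Pi''(U)+U''\Pi'(U)-\alpha^2\Pi(U)\big]\\&=O\big(\sigma(\hat y+1/m)\mathbf 1_{y>0}+\sigma\delta^2\big).\end{aligned}$$
Apply $K$ and use $\delta^2\lesssim\ell$. We find $\Pi\circ U=K[f\circ U]+O(\sigma p)$ on $[0,\infty)$. This completes the proof of (6).

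**Step 4: sharpness.** If $\min(\hat x,\rho(x))\ge\Lambda\delta$, then (10) and Lemma 2 give
$$K[f\circ U]=I_0Uk+O(\kappa+\ell/\rho)=\frac{I_0U}{U-c}+O(p/\Lambda).$$
For $1\le z\le2$ we have $\phi_s=U+O(\tau)$. Since $|D|\lesssim\tau$, we also have $|D\Gamma|+|P_f\phi_f|\lesssim\tau pe^{-\alpha x}$. Now (4) and (29) give (7). ∎

### 6.2 Proof of the Corollary

Here $\tau\asymp\delta\asymp\ell\asymp\nu^{1/4}$, so the parameters are admissible for large $M$. Also $\rho\asymp\hat x+\delta$, so $p\asymp1$. By (6), $D=D_0(1+O(\beta))$ and $|D|\asymp\delta$.

Hence $|P_f\phi_f/D|\lesssim e^{-\alpha(x+z)}$, and (3) and (4) give the first estimate. The second follows from (1), (6) and $\beta/\delta\lesssim\log(1/\nu)$. ∎

### 6.3 The factor $h$ and the fast term are necessary

Write $\Gamma_0(x,z)=k(x)H(z,x)+N(z,x)$ and use (24), (26) and Lemma 2. For fixed $t$, as $x\to\infty$,
$$G(x,x+t)=-\frac{e^{-\alpha|t|}}{2\alpha(U_+-c)}\big(1+O(\delta L)+o(1)\big).$$
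So $h$ cannot be dropped from (5). Subtracting a term $P(x)\phi_s(z)$ does not help. From $z=x$ to $z=x-1/\alpha$, the function $G$ decreases by a factor close to $e$, while $\phi_s$ increases by such a factor.

Next take $x=1$ and $\operatorname{Im}c>0$ in the regime of the Corollary. Suppose that, for some number $a$, both $G(1,\cdot)-a\phi_s$ and its derivative were $O(1)$. The condition $\partial_zG(1,0)=0$ would give $a=O(1)$, and hence $G(1,1)=O(1)$. This contradicts (7).

The two estimates of [GN1, Theorem 1.1], as printed in the arXiv version, therefore need these two corrections.

## 7. Proof of Theorem 3

**(a)** By (1), (2) and (25), $D=I_0\phi_-(0)+O(\delta L)$. The proof of Lemma 5 applies to $V_R$, with $c'$ in place of $c$ and $r=0$. By (16), the Cauchy data of $\phi_-$ and $\phi_R$ at $z_0$ differ by $O(\delta)$. So (20) gives
$$|\phi_-(0)-\phi_R(0)|\lesssim\delta+\|Q-Q_R\|_{L^2(0,z_0)}.$$
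Since $Q-Q_R$ is bounded, it suffices to show that every admissible sequence with $\delta\to0$ has a subsequence along which $Q-Q_R\to0$ almost everywhere.

We may assume that $c\to c_*$ and $\operatorname{Im}c/\delta\to s\in[-M,\infty]$. If $s=\infty$, then $\int_0^{z_0}\delta\rho^{-2}\to0$, and (16) finishes the proof.

Otherwise $c_*$ is real, and $U=c_*$ has finitely many roots, all simple. Outside fixed neighbourhoods of these roots, $V-V_R=O(\delta)$. So we need only show that $\int(V-V_R)\to0$ over a small neighbourhood of each root $z_*>0$.

Choose $z_\delta\to z_*$ with $U(z_\delta)=\operatorname{Re}c$. Put $z=z_\delta+\delta y$ and $a=U'(z_*)$. The functions $\delta k$ are uniformly bounded, and $\mathcal Ak=1$. They therefore converge, locally uniformly in $y$, to the bounded solution of $iv''+(ay-is)v=1$. This solution is unique by (12). Explicitly,
$$\delta k\to i\int_0^\infty e^{-iaty}e^{-st-a^2t^3/3}\,dt,\qquad\frac\delta{U-c'}\to i\int_0^\infty e^{-iaty}e^{-(s+M+1)t}\,dt .$$
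By (16), the difference of the left sides is $O((1+y^2)^{-1})$. The difference of the right sides is the Fourier transform of a continuous integrable function that vanishes at $t=0$. Its integral over $y\in\mathbb R$ is therefore zero. Dominated convergence proves (a).

**(b)** The upper bound follows from (1) and (2). By (a) and Lemma 3, for the lower bound it suffices to exclude a sequence with $\delta\to0$, $\phi_R(0)\to0$, $\alpha\to\alpha_*$ and $c\to c_*$.

If $\alpha_*=0$, then (18) for $\phi_R$ gives $\phi_R(0)\to-c_*$. This is nonzero because $\tau\ge\eta'$.

Let $\alpha_*>0$. By (17), a subsequence of $\phi_R$ converges uniformly to a function $\phi$ with $\phi(0)=0$ and $\phi(z_0)\ne0$. This limit solves Rayleigh's equation wherever $U\ne c_*$. Multiplying $\Delta\phi_R=V_R\phi_R$ by $\bar\phi_R$, integrating and taking imaginary parts gives
$$\int_0^\infty\frac{\operatorname{Im}c'\,|U''|\,|\phi_R|^2}{|U-c'|^2}\,dz\le|\phi_R'(0)\phi_R(0)| .$$
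If $c_*\ne0$, the right side tends to $0$. This excludes $\operatorname{Im}c_*>0$. If $c_*=U(z_*)$ with $z_*>0$, it forces $\phi(z_*)=0$. In all remaining cases put $z_*=0$.

The profile is increasing, so $b=U'/(U-c_*)$ is regular on $(z_*,\infty)$. On that interval,
$$\big((\phi'-b\phi)\bar\phi\big)'=|\phi'-b\phi|^2+\alpha_*^2|\phi|^2 .$$
The boundary terms vanish, because $\phi$ decays, $\phi(z_*)=0$, and $\phi'$ has at most a logarithmic singularity at $z_*$. So $\phi\equiv0$ on $(z_*,\infty)$, a contradiction.

**(c)** Note that $\alpha/\delta=(\alpha\nu^{-1/4})^{4/3}$. By (6) and (13),
$$D=i\delta^3w'(0)+O(\alpha+\tau\beta).$$
If $\alpha/\delta$ is small, Lemma 3 gives $|D|\asymp\sigma\asymp\tau$.

In the second range, $\alpha/\delta$ is large and $\alpha^2\log(1/\alpha)/\delta\lesssim\nu^{1/60}\log(1/\nu)$ is small. Put $c_0=\alpha U_+^2$. By Lemma 3 and (6), both for $\operatorname{Im}c\ge0$ and on the disc $|c-c_0|\le\delta$,
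$$F:=D/I_0=c_0-c+g,\qquad|g|\lesssim\ell+\tau\beta,\qquad|F|\asymp|D|.$$
The function $F$ is holomorphic on the disc. For $C_*$ large and $\eta,\delta_0$ small, we bound $g$ in two cases.

* If $|c-c_0|\le c_0/2$, then $|g|\lesssim\delta(\delta/\alpha)^{1/2}+\alpha^2\log(1/\alpha)$. So $|g|\le\delta/10$.
* Otherwise $\tau\lesssim|c-c_0|$ and $|g|\lesssim\tau(\delta/\alpha+\beta)$. So $|g|\le|c-c_0|/2$.

By Rouché's theorem, $F$ has exactly one zero $c_{TS}$ in the disc, counted with multiplicity, and $|c_{TS}-c_0|\le\delta/10$. For $|c-c_0|\le\delta/2$, Cauchy's estimate gives $|g'|\le1/5$, so $|F|\asymp|c-c_{TS}|$. For all other $c$ under consideration, $|F|\asymp|c-c_0|\asymp|c-c_{TS}|$. ∎
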